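\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[appendix=append,bibliography=common]{apxproof}

\newtheoremrep{theorem}{Theorem}[section]
\newtheoremrep{lemma}[theorem]{Lemma}
\newtheoremrep{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\power}{\mathcal{P}}
\newcommand{\dpmet}{\mathit{DPMet}}
\newcommand{\nxt}{{\bigcirc}}
\newcommand{\lo}{\mathrm{log}}
\newcommand{\be}{\mathrm{beh}}
\newcommand{\step}{\mathrm{step}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\test}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Fixpoint and Hennessy-Milner Theorems\\ for Directed Trace Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
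  We give a short, self-contained proof of the main result of Beohar,
  Gurke, K\"onig and Messing (CSL 2023): on metric transition systems
  of arbitrary branching, the directed (decorated) trace distance is
  characterized by a modal logic, and it is the least fixpoint of an
  explicit behaviour function that a Galois connection derives from
  this logic. We observe that the explicit expression preserves joins
  and acts in a simple way on certain elementary functions, called
  tests. Compatibility, the form of the behaviour function and its
  continuity then follow from one equation. The fixpoint and
  Hennessy-Milner theorems follow from one cycle of four inequalities.
\end{abstract}

\section{Introduction}

The behaviour of a transition system can be described by a modal logic
or by a fixpoint equation. Hennessy-Milner theorems \cite{hm} state
that the two descriptions agree, and logical characterizations are
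known throughout the linear-time/branching-time spectrum \cite{vg}.

When the actions carry a metric, one asks how far apart two states are
\cite{afs,fl}. Formulas then take values in $[0,1]$, and the distance
should be the largest gap that formulas can witness. For trace
distance a fixpoint equation is hard to come by. The error made in
matching a trace depends on the whole matching path, so the usual
determinization does not apply directly.

Beohar, Gurke, K\"onig and Messing \cite{bgkm} found such an equation
on the powerset of the state space, by transporting a logic along a
Galois connection. The lattice-theoretic principle they use is
classical. The result they single out as new, and the one we call
their main theorem, is its instance for directed trace metrics. It has
three parts (numbers refer to the full version of \cite{bgkm}):
\begin{enumerate}
\item[(a)] the trace logic is compatible with the closure of the
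  Galois connection, and the derived behaviour function has an
  explicit form and is continuous (Proposition~5.16, Theorem~5.17);
\item[(b)] its least fixpoint is the trace distance, also when traces
  are decorated by an arbitrary distance on states (Theorem~5.20);
\item[(c)] the logic characterizes this distance, with or without
  constant shifts (Corollary~5.22).
\end{enumerate}
In \cite{bgkm}, each claim in (a) has its own calculation. Part (b)
builds a matching path by a forward and a backward induction, and uses
a further induction along the fixpoint iteration. Part (c) is deduced
from (a), (b) and a lemma on Hausdorff liftings.

Our \emph{first} contribution is an identity that replaces most of
this work. We view the explicit expression as an operator $\step$ on
\emph{all} functions $\power(X)\times\power(X)\to[0,1]$, metric or
not. There it preserves joins, so we can evaluate it piece by piece.
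The pieces are \emph{tests} $\test{x}{f}$, made of a state and a
predicate, and
\[ \step\test{x'}{f}=\bigvee_{x\xrightarrow{a}x'}\test{x}{\nxt_a f}. \]
In words, $\step$ moves the state back along a transition and puts the
corresponding modality in front of the predicate.

Our \emph{second} contribution is the resulting proof. All of (a)
comes from one equation (Proposition~\ref{prop:key}). Parts (b) and
(c) are proved together (Theorem~\ref{thm:main}), with no construction
of matching paths and no fixpoint iteration. We make no finiteness
assumption on states, actions or branching. We also correct a boundary
case: compatibility holds for every non-empty set of predicates, but
can fail for the empty one (Example~\ref{ex:limits}).

No result of \cite{bgkm} is assumed. The ideas we take from it are
listed in Section~\ref{sec:conclusion}, and the appendix contains
complete proofs.

\section{Preliminaries}

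\subsection*{Functions and Pseudo-metrics}

On $[0,1]$ we put $r\oplus s=\min\{r+s,1\}$ and
$r\ominus s=\max\{r-s,0\}$. The empty join is $0$, the empty meet is
$1$, and functions into $[0,1]$ are ordered pointwise. A
\emph{predicate} is a map $f\colon X\to[0,1]$. It extends to sets by
$\tilde f(U)=\bigvee_{x\in U}f(x)$.

A map $d\colon Z\times Z\to[0,1]$ is a \emph{directed pseudo-metric}
if it vanishes on the diagonal and satisfies the triangle inequality.
These maps form a complete lattice $\dpmet(Z)$ with pointwise joins.
Two standard constructions yield directed pseudo-metrics again:
\[ (d\otimes d')((u,u'),(v,v'))=d(u,v)\lor d'(u',v'),\qquad
   d_{\overrightarrow H}(U,V)=\bigvee_{u\in U}\bigwedge_{v\in V}d(u,v). \]
We call $d\in\dpmet(\power(X))$ \emph{join-preserving} if it preserves
joins in its first argument, that is, if
$d(U,V)=\bigvee_{x\in U}d(\{x\},V)$ for all $U,V$.

\subsection*{Lattices, Galois Connections and Closures}

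A monotone map $f$ on a complete lattice has a least fixpoint $\mu f$,
which lies below every $\ell$ with $f(\ell)\sqsubseteq\ell$
(Knaster-Tarski). We write $f^\omega(\bot)=\bigsqcup_n f^n(\bot)$, and
call $f$ \emph{continuous} if it preserves joins of non-empty chains.

Monotone maps $\alpha\colon\mathbb L\to\mathbb B$ and
$\gamma\colon\mathbb B\to\mathbb L$ form a \emph{Galois connection}
$\alpha\dashv\gamma$ if
$\alpha(\ell)\sqsubseteq m\iff\ell\sqsubseteq\gamma(m)$. In this case
$\alpha$ preserves joins and
$\alpha\circ\gamma\sqsubseteq\mathrm{id}$. The \emph{closure}
$c=\gamma\circ\alpha$ satisfies $\mathrm{id}\sqsubseteq c$ and
$\alpha\circ c=\alpha$.

For a set $\mathcal F$ of predicates,
$\mathrm{cl}^{\mathrm{sh}}(\mathcal F)$ is its least superset closed
under the \emph{shifts} $f\mapsto f\oplus r$ and $f\mapsto f\ominus r$,
where $r\in[0,1]$.

\subsection*{Transition Systems}

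\begin{definition}
  A \emph{metric transition system} $(X,\to,d_A)$ has a set $X$ of
  states, transitions ${\to}\subseteq X\times A\times X$ and a metric
  $d_A\colon A\times A\to[0,1]$ on actions. We write
  $x\xrightarrow{\sigma}x'$ if some path from $x$ to $x'$ is labelled
  by $\sigma\in A^*$. For $U\subseteq X$ we let
  \[ \delta[U]=\{(a,x')\mid\exists x\in U\colon x\xrightarrow{a}x'\},\qquad
     \hat\delta[U]=\{(\sigma,x')\mid\exists x\in U\colon x\xrightarrow{\sigma}x'\}. \]
  The projections of $\Delta\subseteq A\times X$ to $A$ and $X$ are
  $\lab(\Delta)$ and $\tgt(\Delta)$. The metric $d_{\mathrm{Tr}}$ on
  $A^*$ is $1$ on words of different lengths, and otherwise
  $d_{\mathrm{Tr}}(a_1\cdots a_n,b_1\cdots b_n)=\bigvee_i d_A(a_i,b_i)$.
\end{definition}

\section{General Framework}

The approach of \cite{bgkm} relates a logic function $\lo$, which adds
a layer of modalities, to a behaviour function $\be$ on distances.
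Following \cite{bgkm,pous}, $\lo$ is \emph{$c$-compatible} if
$\lo\circ c\sqsubseteq c\circ\lo$. Items 2 and 3 below make up
\cite[Theorem~3.2]{bgkm}. The statement and its ordinal-free proof are
well known \cite{cc,mpc}. Only item~1 will be needed later.

\begin{theoremrep}\label{thm:transfer}
  Let $\alpha\dashv\gamma$ be a Galois connection between complete
  lattices $\mathbb L$ and $\mathbb B$, with closure $c$. Let
  $\lo\colon\mathbb L\to\mathbb L$ and
  $\be\colon\mathbb B\to\mathbb B$ be monotone.
  \begin{enumerate}
  \item If $\alpha\circ\lo\circ\gamma\sqsubseteq\be$, then
    $\alpha(\mu\,\lo)\sqsubseteq\mu\,\be$.
  \item If $\alpha\circ\lo=\be\circ\alpha$, then
    $\alpha(\mu\,\lo)=\mu\,\be$, and $\mu\,\lo=\lo^\omega(\bot)$
    implies $\mu\,\be=\be^\omega(\bot)$.
  \item The hypothesis of item 2 holds if
    $\be=\alpha\circ\lo\circ\gamma$ and $\lo$ is $c$-compatible.
  \end{enumerate}
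\end{theoremrep}

\begin{proof}
  1. For $m=\mu\,\be$ we have $\alpha(\lo(\gamma(m)))\sqsubseteq m$,
  that is, $\lo(\gamma(m))\sqsubseteq\gamma(m)$. So
  $\mu\,\lo\sqsubseteq\gamma(m)$.

  2. Item 1 applies, as
  $\alpha\circ\lo\circ\gamma=\be\circ\alpha\circ\gamma\sqsubseteq\be$.
  Conversely, $\alpha(\mu\,\lo)$ is a fixpoint of $\be$. For the last
  claim take the join of the equations
  $\alpha(\lo^n(\bot))=\be^n(\bot)$.

  3. We have $\alpha\circ\lo\sqsubseteq\alpha\circ\lo\circ c\sqsubseteq
  \alpha\circ c\circ\lo=\alpha\circ\lo$, and the second term is
  $\be\circ\alpha$.
\end{proof}

\section{Directed Trace Metrics}

Fix a metric transition system $(X,\to,d_A)$. As in \cite{bgkm}, the
lattices are $\mathbb L=(\power([0,1]^X),\subseteq)$ and
$\mathbb B=(\dpmet(\power(X)),\le)$, with the Galois connection
\[ \alpha_T(\mathcal F)(U,V)=\bigvee_{f\in\mathcal F}\big(\tilde f(U)\ominus\tilde f(V)\big),
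   \qquad \gamma_T(d)=\{f\mid\alpha_T(\{f\})\le d\} \]
and closure $c_T=\gamma_T\circ\alpha_T$. The constant predicate $1$
induces $d_\emptyset=\alpha_T(\{1\})$. This distance is $1$ if
$U\ne\emptyset=V$ and $0$ otherwise. The modalities are
\[ \nxt_a f(x)=\bigvee_{x\xrightarrow{b}y}\big((1-d_A(a,b))\land f(y)\big)\qquad(a\in A), \]
and $\nxt[\mathcal F]=\{\nxt_a f\mid a\in A,\ f\in\mathcal F\}$. The
logic functions with and without shifts, and the behaviour function,
are
\[ \lo_T(\mathcal F)=\nxt[\mathrm{cl}^{\mathrm{sh}}(\mathcal F)]\cup\{1\},\qquad
   \lo'(\mathcal F)=\nxt[\mathcal F]\cup\{1\},\qquad
   \be_T=\alpha_T\circ\lo_T\circ\gamma_T. \]
We need one fact about the co-closure.

\begin{propositionrep}\label{prop:coclosure}
  If $d\in\dpmet(\power(X))$ is join-preserving, then
  $\alpha_T(\gamma_T(d))=d$.
\end{propositionrep}

\begin{proof}
  The inequality $\le$ holds in any Galois connection. Given $V$, put
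  $f(x)=d(\{x\},V)$, so that $\tilde f=d(-,V)$. Then
  $f\in\gamma_T(d)$ by the triangle inequality, and
  $\tilde f(U)\ominus\tilde f(V)=d(U,V)$ for all $U$.
\end{proof}

Next we name the explicit expression from \cite{bgkm} and introduce
the functions on which we evaluate it.

\begin{definition}
  For an arbitrary function
  $d\colon\power(X)\times\power(X)\to[0,1]$ let
  \[ \step(d)(U,V)=\bigvee_{(a,x')\in\delta[U]}\ \bigvee_{\Delta\subseteq\delta[V]}
     \Big(\bigwedge_{b\in\lab(\Delta)}d_A(a,b)\ \land\
     d\big(\{x'\},\tgt(\delta[V]\setminus\Delta)\big)\Big). \]
  The \emph{test} given by a state $x$ and a predicate $f$ is the
  function
  \[ \test{x}{f}(U,V)=\begin{cases}1-\tilde f(V)&\text{if }x\in U,\\
     0&\text{otherwise.}\end{cases} \]
\end{definition}

A test measures how badly $V$ fails to satisfy $f$, provided that $U$
contains $x$. It need not be a pseudo-metric, but the definitions give
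\begin{equation}\label{eq:peak}
  \test{x}{f}\le\alpha_T(\{f\})\qquad\text{whenever }f(x)=1.
\end{equation}
The following lemma is the only place where we look at the sets
$\Delta$.

\begin{lemmarep}\label{lem:test}
  The operator $\step$ preserves arbitrary pointwise joins. For every
  state $x'$ and predicate $f$,
  \[ \step\test{x'}{f}=\bigvee_{x\xrightarrow{a}x'}\test{x}{\nxt_a f}, \]
  where the join ranges over all transitions entering $x'$.
\end{lemmarep}

\begin{proof}
  The first claim holds because $r\land-$ preserves joins in $[0,1]$.
  For the second, evaluate at $(U,V)$. Only the pairs
  $(a,x')\in\delta[U]$ with the given target $x'$ contribute to the
  left-hand side, and each contributes
  \[ \bigvee_{\Delta\subseteq\delta[V]}\Big(\bigwedge_{(b,y)\in\Delta}d_A(a,b)\ \land
     \bigwedge_{(b,y)\in\delta[V]\setminus\Delta}(1-f(y))\Big). \]
  Choosing $\Delta$ means choosing, for every $(b,y)\in\delta[V]$, one
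  of the numbers $d_A(a,b)$ and $1-f(y)$. The meet is largest if we
  always choose the larger one. So the contribution is
  \[ \bigwedge_{(b,y)\in\delta[V]}\big(d_A(a,b)\lor(1-f(y))\big)
     =1-\widetilde{\nxt_a f}(V), \]
  as on the right-hand side.
\end{proof}

Writing logical distances as joins of tests, we can now compute the
effect of one layer of the logic.

\begin{propositionrep}\label{prop:key}
  Every non-empty $\mathcal F\subseteq[0,1]^X$ satisfies
  \[ \alpha_T(\lo_T(\mathcal F))=\step\big(\alpha_T(\mathcal F)\lor d_\emptyset\big)\lor d_\emptyset, \]
  and hence the compatibility condition
  $\lo_T(c_T(\mathcal F))\subseteq c_T(\lo_T(\mathcal F))$.
\end{propositionrep}

\begin{proof}
  Let $\mathcal H=\mathrm{cl}^{\mathrm{sh}}(\mathcal F)$. We first show
  \[ \alpha_T(\mathcal F)\lor d_\emptyset=\alpha_T(\mathcal H)
     =\bigvee\{\test{x}{g}\mid g\in\mathcal H,\ g(x)=1\}. \]
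  The set $\mathcal H$ contains $\mathcal F$ and, as
  $\mathcal F\neq\emptyset$, also $1$. Shifts commute with non-empty
  joins, so shifting $f$ does not increase
  $\tilde f(U)\ominus\tilde f(V)$ unless $U\ne\emptyset=V$, in which
  case $d_\emptyset(U,V)=1$. This gives the first equality. In the
  second, $\ge$ follows from \eqref{eq:peak}. For $\le$, take
  $f\in\mathcal H$ and $x\in U$. Then $g=f\oplus(1-f(x))\in\mathcal H$
  satisfies $g(x)=1$ and $f(x)-\tilde f(V)\le1-\tilde g(V)$.

  By Lemma~\ref{lem:test}, therefore,
  \[ s:=\step\big(\alpha_T(\mathcal F)\lor d_\emptyset\big)
     =\bigvee\{\test{x}{\nxt_a g}\mid x\xrightarrow{a}x',\ g\in\mathcal H,\ g(x')=1\}. \]
  We have to show $s=\alpha_T(\nxt[\mathcal H])$. In each of these
  tests $\nxt_a g(x)=1$, so $\le$ follows from \eqref{eq:peak}.

  Conversely, let $a'\in A$ and $f\in\mathcal H$. The value
  $\widetilde{\nxt_{a'}f}(U)$ is the join of the numbers
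  $t=(1-d_A(a',a))\land f(x')$ over all $x\xrightarrow{a}x'$ with
  $x\in U$. Fix such a transition and put
  $g=f\oplus(1-t)\in\mathcal H$. Then $g(x')=1$. As
  $d_A(a',a)\le1-t$, we have for all $b\in A$ and $y\in X$
  \[ 1-d_A(a,b)\le\big(1-d_A(a',b)\big)+(1-t),\qquad g(y)\le f(y)+(1-t). \]
  Hence $\widetilde{\nxt_a g}(V)\le\widetilde{\nxt_{a'}f}(V)+(1-t)$,
  that is,
  \[ t-\widetilde{\nxt_{a'}f}(V)\le\test{x}{\nxt_a g}(U,V)\le s(U,V). \]
  Taking the join over the transitions, $a'$ and $f$ proves the
  equation.

  Finally, the equation shows that $\alpha_T(\lo_T(\mathcal F))$
  depends only on $\alpha_T(\mathcal F)$, which equals
  $\alpha_T(c_T(\mathcal F))$. Thus
  $\alpha_T(\lo_T(c_T(\mathcal F)))=\alpha_T(\lo_T(\mathcal F))$, and
  compatibility follows by adjunction.
\end{proof}

The same equation yields the behaviour function and its continuity.

\begin{theoremrep}\label{thm:beh}
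  Let $d\in\dpmet(\power(X))$ be join-preserving with
  $d\ge d_\emptyset$. Then $\be_T(d)=\step(d)\lor d_\emptyset$, that is,
  \[ \be_T(d)(U,V)=\begin{cases}1&\text{if }U\ne\emptyset=V,\\
     \step(d)(U,V)&\text{otherwise.}\end{cases} \]
  Moreover, $\be_T$ preserves the join of every non-empty family of
  join-preserving directed pseudo-metrics. In particular it is
  continuous on these.
\end{theoremrep}

\begin{proof}
  Let $d$ be join-preserving. The set $\mathcal F=\gamma_T(d)$
  contains the predicate $0$, so Propositions~\ref{prop:coclosure}
  and~\ref{prop:key} give
  $\be_T(d)=\step(d\lor d_\emptyset)\lor d_\emptyset$. This proves the
  first claim. The right-hand side preserves non-empty joins in $d$ by
  Lemma~\ref{lem:test}, and a join of join-preserving directed
  pseudo-metrics is again one. This proves the second.
\end{proof}

In \cite{bgkm}, compatibility is stated for all $\mathcal F$, and
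continuity is proved for join-preserving $d$ (in the appendix of the
full version). The next example shows that neither of our two
restrictions can be removed. It is not used in any proof.

\begin{example}\label{ex:limits}
  Let $X=\{x,x',y,y'\}\cup\mathbb N$, with only the transitions
  $x\xrightarrow{a}x'$ and $y\xrightarrow{a}y'$.

  \emph{Compatibility fails at $\mathcal F=\emptyset$.} As
  $0\in c_T(\emptyset)$, the set $\lo_T(c_T(\emptyset))$ contains
  $\nxt_a1$, which is not constant. But
  $c_T(\lo_T(\emptyset))=\gamma_T(d_\emptyset)$ contains only
  constants.

  \emph{Continuity fails on the whole of $\dpmet(\power(X))$.} Let
  $Z_m=\{k\in\mathbb N\mid k\ge m\}$. Let $d_n$ be $0$ on the
  diagonal, on $(\{x'\},Z_m)$ for $m\ge n$, and on $(\{k\},\{y'\})$
  for $k\in\mathbb N$, and let it be $1$ elsewhere. This is an
  ascending chain of directed pseudo-metrics. Every
  $f\in\gamma_T(d_n)$ has $f(x')\le\tilde f(Z_n)\le f(y')$, so
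  $\be_T(d_n)(\{x\},\{y\})=0$. However, $\gamma_T(\bigvee_n d_n)$
  contains the characteristic function of $\{x'\}$, so
  $\be_T(\bigvee_n d_n)(\{x\},\{y\})=1$.
\end{example}

\paragraph*{Decorated Trace Distances}

A decoration is a distance $d_0\in\dpmet(X)$ that compares the states
reached at the end of two traces. It determines a behaviour function
and a \emph{decorated trace distance}:
\begin{align*}
  \be_{d_0}(d)&=\be_T(d)\lor(d_0)_{\overrightarrow H},\\
  D(U,V)&=(d_{\mathrm{Tr}}\otimes d_0)_{\overrightarrow H}(\hat\delta[U],\hat\delta[V])\\
  &=\bigvee_{(\sigma,x')\in\hat\delta[U]}\ \bigwedge_{(\tau,y')\in\hat\delta[V]}
    \big(d_{\mathrm{Tr}}(\sigma,\tau)\lor d_0(x',y')\big).
\end{align*}
Equivalently, $D(U,V)$ is the infimum of all $\varepsilon\in[0,1]$
such that every $(\sigma,x')\in\hat\delta[U]$ is matched by some
$(\tau,y')\in\hat\delta[V]$ with
$d_{\mathrm{Tr}}(\sigma,\tau)\le\varepsilon$ and
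$d_0(x',y')\le\varepsilon$. Indeed, each such $\varepsilon$ is at
least $D(U,V)$, and each $\varepsilon>D(U,V)$ qualifies.

On the logical side we add a set $\mathcal G$ of predicates as
constants. For a state $x$ put $g_x=1-d_0(x,-)$. We say that
$\mathcal G$ \emph{describes} $d_0$ if
\begin{enumerate}
\item[(i)] $g(x)\ominus g(y)\le d_0(x,y)$ for all $g\in\mathcal G$ and
  $x,y\in X$;
\item[(ii)] for all $x\in X$ and $\varepsilon>0$, some
  $g\in\mathcal G$ satisfies $g(x)=1$ and $g\le g_x+\varepsilon$.
\end{enumerate}
Together, (i) and (ii) restate the hypothesis of
\cite[Corollary~5.22]{bgkm}. By the triangle inequality, every $d_0$
is described by $\{g_x\mid x\in X\}$. We write $\lo\cup\mathcal G$ for
the map $\mathcal F\mapsto\lo(\mathcal F)\cup\mathcal G$.

\begin{theoremrep}\label{thm:main}
  For every $d_0\in\dpmet(X)$ we have $\mu\,\be_{d_0}=D$. If
  $\mathcal G$ describes $d_0$, then also
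  \[ \alpha_T(\mu(\lo'\cup\mathcal G))=\alpha_T(\mu(\lo_T\cup\mathcal G))=D. \]
\end{theoremrep}

\begin{proof}
  Since some $\mathcal G$ describes $d_0$, both claims follow from the
  cycle
  \[ D\ \overset{\mathrm{I}}{\le}\ \alpha_T(\mu(\lo'\cup\mathcal G))
     \ \overset{\mathrm{II}}{\le}\ \alpha_T(\mu(\lo_T\cup\mathcal G))
     \ \overset{\mathrm{III}}{\le}\ \mu\,\be_{d_0}
     \ \overset{\mathrm{IV}}{\le}\ D. \]
  For $\sigma=a_1\cdots a_n$ write
  $\nxt_\sigma=\nxt_{a_1}\cdots\nxt_{a_n}$. Unfolding the $n$
  modalities gives
  \[ \nxt_\sigma f(y)=\bigvee_{y\xrightarrow{\tau}y'}
     \big((1-d_{\mathrm{Tr}}(\sigma,\tau))\land f(y')\big), \]
  where words $\tau$ of length other than $n$ contribute $0$. So the
  definition of $D$ reads
  \[ D=\bigvee_{x\xrightarrow{\sigma}x'}\test{x}{\nxt_\sigma g_{x'}}.\tag{$*$} \]

  I. Let $x\xrightarrow{\sigma}x'$ and $\varepsilon>0$. By (ii), choose
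  $g\in\mathcal G$ with $g(x')=1$ and $g\le g_{x'}+\varepsilon$. Then
  $h=\nxt_\sigma g$ belongs to $\mu(\lo'\cup\mathcal G)$, and it
  satisfies $h(x)=1$ and $h\le\nxt_\sigma g_{x'}+\varepsilon$. By
  \eqref{eq:peak},
  \[ \test{x}{\nxt_\sigma g_{x'}}\le\test{x}{h}+\varepsilon
     \le\alpha_T(\mu(\lo'\cup\mathcal G))+\varepsilon. \]
  Let $\varepsilon$ tend to $0$ and use $(*)$.

  II. This holds because $\lo'(\mathcal F)\subseteq\lo_T(\mathcal F)$
  for all $\mathcal F$.

  III. By (i), $g(x)\ominus\tilde g(V)\le\bigwedge_{y\in V}d_0(x,y)$
  for all $g\in\mathcal G$, so
  $\alpha_T(\mathcal G)\le(d_0)_{\overrightarrow H}$. Hence
  $\alpha_T\circ(\lo_T\cup\mathcal G)\circ\gamma_T\le\be_{d_0}$, and
  item~1 of Theorem~\ref{thm:transfer} applies.

  IV. In $(*)$, the tests with empty $\sigma$ have the join
  $(d_0)_{\overrightarrow H}$. By Lemma~\ref{lem:test}, those with
  non-empty $\sigma$ have the join $\step(D)$. Thus
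  $D=\step(D)\lor(d_0)_{\overrightarrow H}$. Being a Hausdorff lifting
  composed with the union-preserving map $\hat\delta[-]$, the function
  $D$ is a join-preserving directed pseudo-metric. Also
  $D\ge(d_0)_{\overrightarrow H}\ge d_\emptyset$. So
  Theorem~\ref{thm:beh} gives $\be_{d_0}(D)=D$.
\end{proof}

\begin{remark}
  For $d_0=0$ and $\mathcal G=\{1\}$ we have
  $(d_0)_{\overrightarrow H}=d_\emptyset$, and hence
  $\be_{d_0}=\be_T$. The theorem then says that $\mu\,\be_T$,
  $\alpha_T(\mu\,\lo_T)$ and $\alpha_T(\mu\,\lo')$ all equal the
  directed Hausdorff distance between sets of traces.
\end{remark}

\section{Concluding Remarks, Related and Future Work}
\label{sec:conclusion}

Proposition~\ref{prop:key} and Theorem~\ref{thm:beh} give part (a) of
the main theorem, and Theorem~\ref{thm:main} gives parts (b) and (c).
The argument is short because both the distance induced by a
shift-closed set of predicates and the trace distance are joins of
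tests, so Lemma~\ref{lem:test} evaluates $\step$ on both. We have not
revisited the qualitative and branching-time results of \cite{bgkm}.

\subsection*{Related work}

The closest work is \cite{bgkm}. The Galois connection, the logic, the
expression for $\step$ and the theorems are due to its authors, as are
several ingredients of our proofs:
\begin{itemize}
\item Proposition~\ref{prop:coclosure} and its proof come from their
  Proposition~5.14.
\item The distributive law inside Lemma~\ref{lem:test} is the dual of
  the one in their Lemma~5.15.
\item Their compatibility proof also shifts a predicate to the value
  $1$ and chooses the modality to match the transition.
\item The witnesses $\nxt_\sigma g$ in inequality~I come from their
  Corollary~5.22.
\end{itemize}
What we add is the decomposition into tests, the action of $\step$ on
them, the single equation of Proposition~\ref{prop:key}, and the
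closing of the cycle by exhibiting $D$ as a fixpoint.

Linear and branching distances for metric transition systems were
studied in \cite{afs}. The recursive characterizations of \cite{fl}
use an additional lattice as a memory. The Galois connection approach
is extended to coalgebras in \cite{stacs}, where linear time is
treated in Eilenberg-Moore categories. As noted in \cite{graded}, that
style of trace semantics does not accommodate a metric on labels. The
latter paper recovers the logical characterization of trace distance,
for finitely branching and closed-branching systems, from a general
expressivity criterion for graded logics. It is concerned with logics
for given distances and not with deriving the behaviour function.

\subsection*{Future work}

Lemma~\ref{lem:test} depends on the errors along a trace being
combined by a maximum. It would be interesting to find suitable tests
for other trace distances of \cite{fl}, such as accumulating ones, and
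for the fuzzy metric transition systems of \cite{graded}.

\appendix

\end{document}
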